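\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of EFX Inapproximability for Binary XOS Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Christoforidis: some instance with $255$
agents, $764$ chores, and two-clause binary XOS cost functions has no
$\alpha$-EFX allocation for any $1\le\alpha<2$. The original proof combines
Sidon sets, concatenated Reed--Solomon codes, and a bound on the supports of
subcodes. Ours consists of one chain of inequalities and one union bound, and it
shows that a random instance works with probability greater than $1-2^{-35}$.

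As a complement, we describe an explicit instance with the same parameters, in
which the agents are points and the chores are curves in a finite plane.
\end{abstract}

\section{Introduction}

When indivisible chores are shared among agents, envy cannot always be avoided,
so one looks for allocations in which it is small. An allocation is envy-free up
to any item (EFX) if each agent, after dropping any one of her chores, finds her
bundle no more costly than anyone else's. It is $\alpha$-EFX if these
comparisons hold up to a factor $\alpha$.

Exact EFX can be unattainable even for very simple costs. Suppose that each agent
sorts the chores into two classes and pays, for a bundle, the size of its larger
class. Lin, Liu, Tao, and Zhou \cite{LLTZ26} found such an instance with $18$
agents and no EFX allocation. Christoforidis \cite{Chr26} then showed that, with
$255$ agents and $764$ chores, costs of this form can exclude every factor
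$\alpha<2$. Most of that proof is spent designing the classes algebraically. The
point of this note is that the classes can be chosen by tossing coins.

\subsection{Our Contributions}

We reprove the main theorem of \cite{Chr26} with the same number of agents, the
same number of chores, the same form of cost function, and the same range of
$\alpha$. The proof occupies Section~\ref{sec:main} and uses no outside result.

It has two steps. First, an $\alpha$-EFX allocation must contain two-chore
bundles, and at least $64$ agents must see each of these bundles as lying within
a single class. This step condenses the argument of
\cite[Proposition~1]{Chr26}, replacing its separate cases for the bundle sizes
by one chain of inequalities. Second, for random classes, each two-chore bundle
passes this test with probability at most $2^{-64}$, whereas there are fewer
than $2^{28}$ ways to choose the bundle and its owner. This comparison replaces
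the entire algebraic part of the original proof. It also extends the result to
every number of agents $n\ge100$.

The instance of \cite{Chr26} is explicit, which a random instance is not. For
readers who want a specific example, Section~\ref{sec:explicit} gives one and
verifies it by a variance computation. The main theorem does not depend on that
section.

\subsection{Related Work}

\paragraph{EFX for goods.}
The notion is due to Caragiannis et al.\ \cite{CKM19}. With subadditive
valuations, a $1/2$-approximation is always attainable \cite{PR20}, but exact
EFX can fail already for submodular valuations \cite{AMM26,MS26}.

\paragraph{EFX for chores.}
Counterexamples were found for monotone costs in \cite{CS24} and for additive
costs in \cite{HT26}. On the positive side, the factor $2$ is attainable for
additive costs \cite{GM26} and for binary submodular costs \cite{TWYZ25}.

The closest works to ours are \cite{LLTZ26} and \cite{Chr26}. We take the cost
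functions and the focus on two-chore bundles from the former. From the latter we
take the theorem, its parameters, and the idea of bounding bundle sizes so that
many agents must hold three or more chores. The three-agent lower bounds of
\cite{Chr26} are separate results, which we do not revisit.

\paragraph{Techniques.}
Our union bound is a standard use of the probabilistic method \cite{Erd47},
similar to the usual existence proof for expanders \cite{Pin73}. In
Section~\ref{sec:explicit}, the encoding of a polynomial by the indicator vector
of its graph is that of Kautz and Singleton \cite{KS64}, and the variance
estimate is the familiar one for pairwise independent samples \cite{CG89}.

\section{Preliminaries}

Let $N$ be a set of agents and $M$ a set of chores. Agent $i$ has a cost function
$c_i:2^M\to\mathbb R_{\ge0}$. An allocation $X=(X_i)_{i\in N}$ divides all of $M$
into disjoint, possibly empty, bundles. Given $\alpha\ge1$, it is
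\emph{$\alpha$-EFX} if
\[
c_i(X_i\setminus\{e\})\le\alpha\,c_i(X_j)
\qquad\text{for all } i,j\in N \text{ and } e\in X_i .
\]
A cost function is \emph{XOS} if it is a pointwise maximum of nonnegative
additive functions, called its clauses. It has \emph{binary marginals} if adding
one chore to a bundle always raises the cost by $0$ or $1$.

\paragraph{Binary labels.}
Each instance below is specified by giving every chore $g$ a label
$v_g\in\{0,1\}^N$. The costs are then
\begin{equation}\label{eq:cost}
c_i(S)=\max\Bigl\{\,\bigl|\{g\in S:v_g(i)=0\}\bigr|,\
                    \bigl|\{g\in S:v_g(i)=1\}\bigr|\,\Bigr\}.
\end{equation}
Both clauses are additive with coefficients in $\{0,1\}$, so they and their
maximum have binary marginals. In particular, $c_i(S)\le|S|$. A \emph{pair} is a
set of two chores. The pair $\{g,h\}$ \emph{agrees on} a set $L\subseteq N$ if
$v_g(i)=v_h(i)$ for every $i\in L$.

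\section{Main Impossibility Result}
\label{sec:main}

We prove the following statement, which is Theorem~1 of \cite{Chr26}.

\begin{theorem}\label{thm:main}
There is an instance with $255$ agents and $764$ chores that has no
$\alpha$-EFX allocation for any $1\le\alpha<2$, and in which each cost function
is the maximum of two additive functions with binary marginals.
\end{theorem}

\paragraph{Proof overview.}
We fix $|N|=255$ and $|M|=764$ and use the costs \eqref{eq:cost}. Whatever the
labels are, an $\alpha$-EFX allocation produces disjoint pairs that agree on a
large set of agents. Random labels are very unlikely to admit such pairs.

\subsection{The structure of approximate EFX allocations}

\begin{lemma}\label{lem:structure}
Fix any labels, and let $X$ be an $\alpha$-EFX allocation with $1\le\alpha<2$.
Put $L=\{i\in N:|X_i|\ge3\}$ and $P=N\setminus L$. Then $P\ne\emptyset$,
$|L|\ge64$, and for every $j\in P$ the bundle $X_j$ is a pair that agrees on $L$.
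\end{lemma}

\begin{proof}
Both $L$ and $P$ are nonempty, because $2\cdot255<764<3\cdot255$. Take any
$i\in L$ and $j\in P$. Select $\lceil|X_i|/2\rceil$ chores of $X_i$ with the same
$i$-th bit. As $|X_i|\ge3$, some chore $e\in X_i$ is not selected, and
\[
2\;\le\;\bigl\lceil|X_i|/2\bigr\rceil
 \;\le\;c_i(X_i\setminus\{e\})
 \;\le\;\alpha\,c_i(X_j)
 \;\le\;2\alpha\;<\;4 .
\]
This gives $c_i(X_j)\ge2/\alpha>1$. Since $|X_j|\le2$, the bundle $X_j$ must
consist of two chores with the same $i$-th bit. The same chain gives
$|X_i|\le6$. As $i$ and $j$ were arbitrary,
$764\le2|P|+6|L|=510+4|L|$, and so $|L|\ge64$.
\end{proof}

\subsection{Choosing the binary labels}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose all bits $v_g(i)$ independently and uniformly at random.

For $1\le p\le255-64$, a \emph{configuration of size $p$} consists of a set $P$
of $p$ agents and $p$ disjoint pairs, one for each agent in $P$. There are at
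most $(255\cdot764^2)^p<2^{28p}$ configurations of size $p$. Call a configuration
\emph{consistent} if all its pairs agree on $N\setminus P$.

For a fixed configuration, consistency amounts to $p(255-p)\ge64p$ equalities,
each between two random bits. No bit occurs twice, because the pairs are
disjoint. The configuration is therefore consistent with probability at most
$2^{-64p}$, and
\[
\Pr[\text{some configuration is consistent}]
\;\le\;\sum_{p\ge1}2^{28p}\,2^{-64p}\;<\;2^{-35}.
\]
Fix labels for which no configuration is consistent. By
Lemma~\ref{lem:structure}, an $\alpha$-EFX allocation with any $1\le\alpha<2$
would give a consistent configuration $(X_j)_{j\in P}$. Hence no such allocation
exists.
\end{proof}

As noted in \cite{Chr26}, the range of $\alpha$ cannot be enlarged for these
instances: any allocation into $254$ triples and one pair is $2$-EFX.

\paragraph{Other numbers of agents.}
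The same proof works with $n\ge100$ agents and $3n-1$ chores. The count in
Lemma~\ref{lem:structure} becomes $3n-1\le2n+4|L|$, so $|L|\ge(n-1)/4$. There are
at most $n\binom{3n-1}{2}\le\frac92n^3$ choices of an agent and a pair. The
failure probability is thus at most $\sum_{p\ge1}q_n^{\,p}$, where
$q_n=\frac92n^3\,2^{-(n-1)/4}$. We have $q_{100}<1/2$, and
$q_{n+1}/q_n\le1.01^3\cdot2^{-1/4}<0.9$ for $n\ge100$. So the sum is less than
$1$ for every $n\ge100$, and it tends to $0$ exponentially in $n$.

\section{An Explicit Instance}
\label{sec:explicit}

We now give specific labels that also establish Theorem~\ref{thm:main}. Let $F$
be the field with $16$ elements, and fix a three-element set $A\subseteq F$. A
\emph{curve} is the graph $\{(x,f(x)):x\in F\}$ of a polynomial
\[
f(x)=ax^2+bx+c,\qquad a\in A,\quad b,c\in F .
\]
There are $768$ curves, each with $16$ points. Two distinct curves share at most
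two points, since a nonzero polynomial of degree at most two has at most two
roots.

The agents are the $255$ points of $F^2\setminus\{(0,0)\}$, and the chores are
any $764$ of the curves. Set $v_g(i)=1$ if the curve $g$ passes through the point
$i$, and $v_g(i)=0$ otherwise.

\begin{proposition}
With these labels and the costs \eqref{eq:cost}, no allocation is $\alpha$-EFX
for any $1\le\alpha<2$.
\end{proposition}

We use Cantelli's inequality: if a random variable $Z$ has mean $\mu$ and
variance at most $V$, then $\Pr[Z\le\mu-t]\le V/(V+t^2)$ for every $t>0$. It
follows by applying Markov's inequality to $(\mu-Z+V/t)^2$.

\begin{proof}
Suppose that such an allocation exists. Take $L$ and $P$ from
Lemma~\ref{lem:structure}, and let $p=|P|\ge1$. Exactly $p+1$ points of $F^2$ lie
outside $L$.

Call a curve \emph{light} if it has at most two points in $L$. For $j\in P$, the
two curves in $X_j$ contain the same points of $L$, so both are light. Hence
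there are at least $2p$ light curves. Any one of them has at least $14$ points
outside $L$, which gives $p\ge13$.

Now pick one of the $768$ curves uniformly at random. Let $f$ be its polynomial
and $Z$ its number of points in $L$. For each fixed $a$ and distinct $x,x'\in F$,
the map $(b,c)\mapsto(f(x),f(x'))$ is a bijection of $F^2$. The $16$ events
$(x,f(x))\in L$ are therefore pairwise independent, with probabilities
$\theta_x=|\{y:(x,y)\in L\}|/16$. Thus $Z$ has mean
$\mu=\sum_x\theta_x=|L|/16\ge4$, and by Cauchy--Schwarz,
\[
\operatorname{Var}Z=\sum_{x\in F}(\theta_x-\theta_x^2)
\le\mu-\frac{\mu^2}{16}=\mu\rho,
\qquad\text{where }\ \rho=1-\frac{\mu}{16}=\frac{p+1}{256}.
\]
Cantelli's inequality with $t=\mu-2$ yields
\[
\Pr[Z\le2]\;\le\;\frac{\mu\rho}{\mu\rho+(\mu-2)^2}\;\le\;\frac{4\rho}{7},
\]
where the last step uses
$\mu\rho+(\mu-2)^2-\frac74\mu=\frac1{16}(\mu-4)(15\mu-16)\ge0$. Counting the
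light curves, we obtain
\[
2p\;\le\;768\cdot\frac{4\rho}{7}\;=\;\frac{12(p+1)}{7}.
\]
So $p\le6$, contradicting $p\ge13$.
\end{proof}

\paragraph{AI Disclosure.}
This note was written by an AI system. Its proofs use no computer calculation
and, unlike the main result of \cite{Chr26}, have not been formalized in a proof
assistant.

\end{document}
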